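\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\XB}{\mathbf{XB}}
\newcommand{\CP}{\mathsf{C_{=}P}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{Counting Identities as Equalities of Chromatic Symmetric Functions in Arbitrary Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether two non-isomorphic trees can have the same chromatic symmetric function (CSF), but bipartite pairs of arbitrarily large girth were recently found. We show that such pairs encode every identity between counting problems. From any Boolean circuit we construct two non-isomorphic bipartite graphs of bounded degree and arbitrarily large girth, differing in two edges, whose CSFs agree exactly when the circuit accepts half of its inputs. Consequently, equality of CSFs is $\CP$-complete, even for $n$-vertex graphs of this kind with girth at least $n^{1-\varepsilon}$. Such equalities do not all have short proofs by the modular relation unless $\mathsf{NP}=\mathsf{coNP}$. The construction also gives arbitrarily large families of bipartite graphs of arbitrarily large girth with one CSF and pairwise different Tutte polynomials.
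\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{St95} attached to a simple graph $G$ the chromatic symmetric function (CSF)
\[
\X_G=\sum_{\kappa}\ \prod_{v\in V(G)}x_{\kappa(v)},
\]
summed over the proper colorings $\kappa$ of $G$ by positive integers, and asked whether it distinguishes trees. A counterexample would need at least 30 vertices \cite{HJ}. The question remains open; see \cite{MMW,OT} for partial results.

One way to test the question is to study graphs that resemble trees. Orellana and Scott \cite{OS} found infinitely many unicyclic pairs with a triangle and equal CSF. Aliste-Prieto, Crew, Spirkl and Zamora \cite{APCSZ} found pairs of arbitrarily large girth, and asked for bipartite ones. Unicyclic pairs of girth 4 and 5 appear in \cite{BJLOPS}. Bingham \cite{B} extended these to every larger girth, obtaining bipartite pairs that differ in just two edges. The proof in \cite{B} is a long chain of applications of the modular relation of \cite{GP,OS}. That paper notes that the pattern behind such pairs is not understood, and suggests that the difficulty of finding the chain reflects the complexity of testing identities between CSFs.

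This article determines that complexity. Given a Boolean circuit and an integer $\ell$, we efficiently construct two non-isomorphic, connected, bipartite graphs of girth at least $\ell$. Their degrees are bounded by an absolute constant, and they differ in two edges. If the circuit accepts exactly half of its inputs, the graphs have the same CSF, and even the same Tutte symmetric function. Otherwise they have different chromatic polynomials (Theorem~\ref{thm:main}). For a fixed circuit the girth is linear in the number of vertices, as it is in \cite{B}.

It follows that equality of CSFs is complete for the class $\CP$ of exact counting problems. This holds even for bipartite graphs of bounded degree and girth at least $n^{1-\varepsilon}$ which are trees with at most $n^\varepsilon$ added edges (Corollary~\ref{cor:complete}). Unless $\mathsf{NP}=\mathsf{coNP}$, then, no efficiently checkable pattern accounts for all the coincidences among these graphs. In particular, although every equality of CSFs follows from modular relations by a theorem of Penagui\~ao \cite{P}, polynomially many do not always suffice (Corollary~\ref{cor:modular}). We know of no earlier hardness result for equality of CSFs, even on unrestricted graphs. The link between the length of such proofs and membership in $\mathsf{NP}$ was made for the chromatic polynomial by Bukovac, Farr and Morgan \cite{BFM}. A closely related completeness theorem is Curticapean's \cite{C16}, on comparing numbers of perfect matchings.

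The construction also limits what the CSF can capture in large girth. For forests the CSF is equivalent to the Tutte symmetric function, and the large-girth pairs of \cite{APCSZ,B} have equal Tutte polynomials. One might therefore suspect that the two symmetric functions differ in strength only because of short cycles. We show, unconditionally, that in arbitrarily large girth there are arbitrarily many bipartite graphs with one CSF and pairwise different Tutte polynomials (Theorem~\ref{thm:tutte}).

Our method combines several known ideas. Regluing a graph along a set of vertices with a twist goes back to Tutte's rotors \cite{T}; related constructions for the polychromate are in \cite{Br,BPR}. We propagate a parity through local symmetries as Cai, F\"urer and Immerman do \cite{CFI}, a device used for counting hardness in \cite{C24}. Doubling a graph to obtain a sum of squares is reflection positivity \cite{FLS}. To these we add a forest whose antisymmetrization evaluates a circuit, and a way to enforce the antisymmetrization using only long paths.

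We do not settle Stanley's question: our graphs have cycles, and the method needs them. The constants in the construction are also very large.

Section~\ref{sec:def} fixes notation and introduces antisymmetrization. Section~\ref{sec:const} builds the graphs, and Section~\ref{sec:proof} compares their symmetric functions.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are simple unless we say otherwise, and $[n]=\{1,\dots,n\}$. A \emph{coloring} of a set is any map $\kappa$ from it to the positive integers. We put $x^\kappa=\prod_v x_{\kappa(v)}$, and let $\delta_\kappa(u,v)$ be $1$ if $\kappa(u)=\kappa(v)$ and $0$ otherwise. For a graph $G$, set
\[
h_G(\kappa)=\prod_{uv\in E(G)}\bigl(1+t\,\delta_\kappa(u,v)\bigr),
\qquad
\XB_G=\sum_\kappa h_G(\kappa)\,x^\kappa .
\]
This is Stanley's \emph{Tutte symmetric function} \cite{St98}. At $t=-1$ it equals $\X_G$. If $G$ is connected, with $n$ vertices and Tutte polynomial $T_G$, then setting $x_1=\dots=x_q=1$ and all other $x_i=0$ turns $\XB_G$ into
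\begin{equation}\label{eq:potts}
q\,t^{n-1}\,T_G(1+q/t,\,1+t).
\end{equation}

The \emph{modular relation} \cite{GP,OS} states that if $e_1,e_2$ are two edges of a triangle of $G$, then
\[
\X_G-\X_{G-e_1}-\X_{G-e_2}+\X_{G-e_1-e_2}=0.
\]
The form used in \cite{B} is a difference of two such relations.

A decision problem lies in $\CP$ if there are two $\#\mathsf P$ functions which agree exactly on its positive instances. This class contains $\mathsf{coNP}$. Our Boolean circuits consist of two-input NAND gates, and the \emph{size} of a circuit is its number of inputs and gates. For a circuit $C$ with $k$ inputs, let
\[
\gap(C)=\sum_{y\in\{0,1\}^k}(-1)^{C(y)} .
\]
It is standard that deciding whether $\gap(C)=0$ is $\CP$-complete under polynomial-time many-one reductions; see \cite{W} and \cite[Section 1.2]{C16}.

Our graphs are built from permutation groups that can be recognized locally.

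\begin{definition}
Let $w\ge3$. A \emph{frame of width $w$} consists of a finite set $V$ divided into two \emph{sides}, a group $K$ of side-preserving permutations of $V$, an orbit $\{s,s'\}$ of size two, and a family of nonempty $K$-invariant subsets of $V$ called \emph{windows}. We require the following.
\begin{itemize}
\item[(F1)] Each window has at most $w$ elements, each element of $V$ lies in at least one and at most $w$ windows, and the windows form a connected hypergraph.
\item[(F2)] If a permutation of $V$ agrees on each window with some element of $K$, then it belongs to $K$.
\end{itemize}
Put $\chi(g)=1$ if $g\in K$ fixes $s$, and $\chi(g)=-1$ otherwise. A coloring of $V$ is \emph{admissible} if it takes values in $[w]$ and is injective on each orbit. The \emph{antisymmetrization} of a function $h$ on colorings of $V$ is
\[
h^\chi(\kappa)=\frac1{|K|}\sum_{g\in K}\chi(g)\,h(\kappa\circ g).
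\]
\end{definition}

Note that $\chi$ is a nontrivial character of $K$, and that $h^\chi(\kappa\circ g)=\chi(g)h^\chi(\kappa)$. The function $h_H^\chi$ certainly vanishes if some $g$ with $\chi(g)=-1$ is an automorphism of the graph $H$. It can also vanish for linear-algebraic reasons, and this is the source of our pairs.

\begin{example}
Let $V=\{u,v,r_1,r_2,r_3,r_4,s,s'\}$ be a single window, with $\{u,v\}$ as one side. Let $K=\Sym(4)$ permute the $r_i$, with odd permutations also exchanging $s$ and $s'$. Let $H$ have edges $ur_2$, $vr_3$, $ur_4$ and $vr_4$. Then $24\,h_H^\chi(\kappa)$ is the determinant whose $i$th column has entries
\[
1,\qquad 1+t\delta_\kappa(u,r_i),\qquad 1+t\delta_\kappa(v,r_i),\qquad
\bigl(1+t\delta_\kappa(u,r_i)\bigr)\bigl(1+t\delta_\kappa(v,r_i)\bigr).
\]
If $\kappa(u)=\kappa(v)$, the two middle rows coincide. Otherwise their sum equals the sum of the other two rows. So $h_H^\chi=0$, although only the identity of $K$ preserves $H$.
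\end{example}

\section{Construction}\label{sec:const}

Fix a frame of width $w$ and an even integer $\ell\ge4$, and put $q=2w+2$. Every vertex named below is assigned to one of the two sides. To \emph{link} two vertices is to join them by a path with new interior vertices, of length $\ell$ if they are on the same side and $\ell+1$ if not.

\begin{definition}
The graph $\Gamma$ is obtained from the set $V$ in three steps.
\begin{itemize}
\item For each window $W$ and each map $p\colon W\to[w]$, add a \emph{center} $c_{W,p}$. For each $v\in W$, add a \emph{relay} $m_{W,p,v}$ and link it to $c_{W,p}$ and to $v$. Put all centers and relays on the first side. Let $V^*$ consist of $V$, the centers and the relays. The group $K$ acts on $V^*$ by $g\,c_{W,p}=c_{W,p\circ g^{-1}}$ and $g\,m_{W,p,v}=m_{W,p\circ g^{-1},gv}$.
\item For each orbit $O$ of $K$ on $V^*$, add $q^{|O|}$ \emph{probes} on the same side as $O$, and link each of them to every vertex of $O$.
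\item Add vertices $b,b'$ on the same side as $s$. Link $b$ to $s$ and $b'$ to $s'$.
\end{itemize}
The \emph{boundary} $B$ consists of the probes together with $b$ and $b'$. Let $\tau$ be the permutation of $B$ that exchanges $b$ and $b'$.
\end{definition}

Each $g\in K$ extends to an automorphism of $\Gamma$. It acts on $B$ as the identity if $\chi(g)=1$, and as $\tau$ if $\chi(g)=-1$.

\begin{definition}
Let $H$ be a graph on $V$, of maximum degree at most $w$, whose edges join opposite sides. Take two copies of $\Gamma\cup H$. Identify each $y\in B$ in the first copy with $y$ in the second to obtain $G$, and with $\tau(y)$ in the second to obtain $G'$.
\end{definition}

\begin{lemma}\label{lem:shape}
The graphs $G$ and $G'$ are connected and bipartite, and $G'$ arises from $G$ by replacing two edges. Each of them has the following properties, where $c$ depends only on $w$.
\begin{enumerate}
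\item Every cycle of length less than $\ell$ lies in a copy of $H$.
\item The degrees are at most $c$, there are at most $c|V|\ell$ vertices, and deleting at most $c|V|$ suitable edges leaves a tree.
\item The edges with both ends of degree at least $3$ are those of the two copies of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Connectivity follows from (F1), and the lengths of the links respect the sides. The two graphs differ only in the edges of the second copy at $b$ and $b'$. A cycle that uses an edge of a link contains that whole link, which gives (1). There are at most $w|V|$ windows, and every orbit on $V^*$ has at most $w^{w+1}$ elements. So the degrees are bounded in terms of $w$, and there are $O_w(|V|)$ links and edges of $H$. This gives (2). Each edge of a link has an end of degree $2$, while each vertex of $V$ is linked to at least $w$ relays. This gives (3).
\end{proof}

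We will use two frames. The first comes from a circuit $C$ of size $m$. Append a double negation to $C$, so that its output is produced by a gate, and draw the result as a loopless directed multigraph with $O(m)$ \emph{nodes} and \emph{wires}. Each node $v$ carries a function $f_v$ of the bits on the set $E(v)$ of wires at $v$. There are four types of node.
\begin{itemize}
\item A \emph{free} node has one wire, and $f_v=1$. Free nodes supply the inputs and absorb unused values.
\item A \emph{copy} node has three wires, and $f_v$ is the indicator that their bits agree.
\item A \emph{NAND} node has three wires, and $f_v$ is the indicator that the third bit is the NAND of the first two.
\item The unique \emph{output} node has one wire, which is the third wire of a NAND node, and $f_v(i)=(-1)^i$.
\end{itemize}
With $E$ the set of all wires, we have
\begin{equation}\label{eq:network}
\gap(C)=\sum_{i\in\{0,1\}^E}\ \prod_v f_v\bigl(i|_{E(v)}\bigr).
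\end{equation}

Let $\uu_0,\uu_1$ be the standard basis of $\mathbb R^2$, let $I=\{\pm\uu_0,\pm\uu_1\}$, and let $D$ be the group of the eight linear symmetries of the square $I$.

\begin{definition}\label{def:circuit}
The \emph{frame of $C$} and its graph $H$ are as follows. To each node $v$ assign the set
\[
V_v=\Omega_v\sqcup\{a_v,a'_v\}\sqcup R_v,\qquad\text{where}\quad
\Omega_v=I^{E(v)},\quad R_v=\{r_{v,0}\}\cup\{r_{v,\alpha}:\alpha\in\Omega_v\}.
\]
The sets $V_v$ are taken to be disjoint. The group $K$ is the direct product of the following factors, each with a character.
\begin{itemize}
\item For a wire $e$ from $u$ to $v$, let $K_e=D\times\{\pm1\}$. The element $(d,\eta)$ acts by $d$ on coordinate $e$ of $\Omega_u$, and by $\eta d$ on coordinate $e$ of $\Omega_v$. Let $\chi_e(d,\eta)$ be $\eta$ times the sign of the resulting permutation of $U_e=\Omega_u\cup\Omega_v$.
\item For a node $v$, let $K_v=\Sym\{a_v,a'_v\}\times\Sym(R_v)$, and let $\chi_v$ be the sign of its action on $U_v=\{a_v,a_v'\}\cup R_v$.
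\end{itemize}
Number the factors $1,\dots,k$, and add two-element sets $P_1,\dots,P_k$. An element $(g_1,\dots,g_k)$ exchanges the two points of $P_j$ exactly when $\chi_1(g_1)\cdots\chi_j(g_j)=-1$. Let $V$ be the union of all the $V_v$ and $P_j$, with the sets $\Omega_v$ and $P_j$ forming the first side. Put $\{s,s'\}=P_k$, so that $\chi=\chi_1\cdots\chi_k$. The windows are $W_j=U_j\cup P_{j-1}\cup P_j$, where $P_0=\emptyset$.

For the output node let $S_v=\{\uu_0,-\uu_1\}$. For any other node let
\[
S_v=\bigl\{(\uu_{i_e})_{e\in E(v)} : i\in\{0,1\}^{E(v)},\ f_v(i)=1\bigr\}\subseteq\Omega_v .
\]
The edges of $H$ join $r_{v,\alpha}$ to $\alpha$ for every $\alpha\in\Omega_v$, and join $a_v$ to every $\alpha\in S_v$.
\end{definition}

The graph $H$ is a forest of maximum degree $4$, and $|V|=O(m)$.

\begin{lemma}\label{lem:frame}
Definition~\ref{def:circuit} gives a frame of width $300$.
\end{lemma}

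\begin{proof}
Each window has at most $132$ elements, each point lies in one, two or three windows, and consecutive windows meet. So (F1) holds.

For (F2), suppose that $\pi$ agrees on $W_j$ with $g^{(j)}\in K$ for each $j$. Let $g_j$ be the $j$th component of $g^{(j)}$, and put $g=(g_1,\dots,g_k)$. Then $\pi$ agrees with $g$ on each $U_v$. On $\Omega_v$ the map $\pi$ acts coordinatewise, and the window of a wire $e$ shows that it acts on coordinate $e$ as $g$ does. Finally, $\pi$ acts nontrivially on exactly one of $P_{j-1}$ and $P_j$ if and only if $\chi_j(g_j)=-1$. By induction it agrees with $g$ on every $P_j$. Hence $\pi=g$.
\end{proof}

The second frame is simpler.

\begin{definition}\label{def:cycle}
Take a cycle with edges $e_1,\dots,e_\ell$ in order. In the \emph{cycle frame}, $V$ consists of $s$, $s'$ and one copy $V_S$ of the vertex set of this cycle for each $S\subseteq[\ell-1]$. The sides come from the bipartition of the cycle, with $s,s'$ on the first side. The group $K$ is the symmetric group on the $2^{\ell-1}$ copies, with odd permutations also exchanging $s$ and $s'$. The only window is $V$, and $w=|V|$. On $V_S$, the graph $H$ has the edges $e_i$ with $i\in S\cup\{\ell\}$.
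\end{definition}

Here $H$ has exactly one cycle, of length $\ell$.

\section{Proof}\label{sec:proof}

We begin with an arbitrary frame. For colorings $\kappa$ of $V$ and $\beta$ of $B$, and a function $h$ from colorings of $V$ to $\mathbb R[t]$, define
\[
\Gamma(\kappa,\beta)=\sum_{\gamma}h_\Gamma(\gamma)\prod_{y\in V(\Gamma)\setminus B}x_{\gamma(y)},
\qquad
Y_h(\beta)=\sum_\kappa h(\kappa)\,\Gamma(\kappa,\beta),
\]
where $\gamma$ runs over the colorings of $\Gamma$ extending $\kappa$ and $\beta$. Sorting the colorings of $G$ and $G'$ by their restriction to $B$ gives, for $h=h_H$,
\begin{equation}\label{eq:glue}
\XB_G=\sum_\beta x^\beta\,Y_h(\beta)^2,
\qquad
\XB_{G'}=\sum_\beta x^\beta\,Y_h(\beta)\,Y_h(\beta\circ\tau).
\end{equation}
The difference of these expressions is a sum of squares which depends only on $h^\chi$.

\begin{lemma}\label{lem:squares}
For every $h$ and $\beta$, we have $Y_h(\beta)-Y_h(\beta\circ\tau)=2Y_{h^\chi}(\beta)$. Moreover,
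\[
\sum_\beta x^\beta\,Y_h(\beta)^2-\sum_\beta x^\beta\,Y_h(\beta)Y_h(\beta\circ\tau)=2\sum_\beta x^\beta\,Y_{h^\chi}(\beta)^2 .
\]
\end{lemma}

\begin{proof}
Since $g\in K$ is an automorphism of $\Gamma$, we have $\Gamma(\kappa\circ g,\beta\circ g)=\Gamma(\kappa,\beta)$. Hence
\[
Y_h(\beta\circ g)=\sum_\kappa h(\kappa\circ g)\,\Gamma(\kappa,\beta).
\]
Multiplying by $\chi(g)$ and averaging over $K$ proves the first identity. Since $x^{\beta\circ\tau}=x^\beta$, the left side of the second identity equals $\frac12\sum_\beta x^\beta\bigl(Y_h(\beta)-Y_h(\beta\circ\tau)\bigr)^2$.
\end{proof}

Next we show that $\Gamma$ detects a nonzero antisymmetrization. The next two lemmas take place in the \emph{counting specialization}: $t=-1$, $x_1=\dots=x_q=1$, and $x_i=0$ for $i>q$. All colors then lie in $[q]$, and $\Gamma(\kappa,\beta)$ counts proper colorings.

If the ends $u,v$ of a path of length $j\ge2$ are colored by $\gamma$, the number of proper extensions to its interior is
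\begin{equation}\label{eq:path}
n_j\bigl(1+\epsilon_j\,\delta_\gamma(u,v)\bigr),
\qquad\text{where}\quad n_j=\frac{(q-1)^j-(-1)^j}{q},\quad \epsilon_j=\frac{(-1)^j}{n_j}.
\end{equation}
We have $0<|\epsilon_j|<1$. The positive constants $n_j$ do not affect linear spans, so we omit them. For a coloring $\gamma$ of $V^*$, let $F_\beta(\gamma)$ be the product of \eqref{eq:path} over all links with an end in $B$.

\begin{lemma}\label{lem:probes}
For each $y\in V^*$ let $\varphi_y\colon[q]\to\mathbb R$ be a function depending only on the orbit of $y$, and let $\psi\colon[q]\to\mathbb R$ be arbitrary. Then
\[
\gamma\longmapsto\psi(\gamma(s))\prod_{y\in V^*}\varphi_y(\gamma(y))
\]
is a linear combination of the functions $F_\beta$.
\end{lemma}

\begin{proof}
The function $F_\beta$ has one factor for $b$, one for $b'$, and one for the probes of each orbit. These factors involve disjoint parts of $\beta$, so we may treat them separately. Adding $\epsilon_\ell$ times the identity to the $q\times q$ all-ones matrix gives an invertible matrix. So the factors for $b$ span all functions of $\gamma(s)$, and the span of the factors for $b'$ contains the constants.

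Fix an orbit $O$. Let $\mu_i$ be the number of its vertices of color $i$, and put $z_i=(1+\epsilon_\ell)^{\mu_i}$. A probe of color $i$ contributes $z_i$. Thus the factors for $O$ span all homogeneous polynomials of degree $q^{|O|}$ in $z=(z_1,\dots,z_q)$. There are at most $q^{|O|}$ possible vectors $\mu$. They all have the same sum, so the corresponding points $z$ are pairwise non-proportional.

Given one of these points, choose for each other point a linear form that vanishes there but not at the given one. Multiply these forms together, and multiply by a power of $z_1$ to reach degree $q^{|O|}$. The result is a nonzero multiple of the indicator of the given $\mu$. Hence the span contains every function of $\mu$, including $\prod_{y\in O}\varphi_y(\gamma(y))$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $h$ be a real function on the colorings $V\to[q]$, with $h^\chi(\kappa_0)\ne0$ for some admissible $\kappa_0$. Then $Y_{h^\chi}(\beta)\neq0$ for some $\beta$.
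\end{lemma}

\begin{proof}
We show that the indicator of the set $\{\kappa_0\circ g:\chi(g)=1\}$ is a linear combination of the functions $\Gamma(\,\cdot\,,\beta)$. This suffices, because $h^\chi$ takes the constant value $h^\chi(\kappa_0)$ on that set. By Lemma~\ref{lem:probes}, we may replace the links at $B$ by weights $\varphi_y$ and $\psi$ of our choice, and then sum over the colors of the centers and relays.

For $v\in V$, let $\varphi_v$ be the indicator of $[w]$. We may then assume that $\kappa$ takes values in $[w]$.

Consider a relay $y=m_{W,p,v}$. Let $\epsilon$ and $\epsilon'$ be the constants in \eqref{eq:path} for its links to the center and to $v$, respectively. Put $\varphi_y(p(v))=1/\epsilon'$, and let $\varphi_y$ vanish on the rest of $[w]$. Put $\varphi_y(w+1+i)=i/\epsilon$ for $0\le i\le w$. Choose $\varphi_y(q)$ so that the values of $\varphi_y$ sum to zero. These choices depend only on the orbit of $y$. If the center has color $w+1+i$, then summing over the color of $y$ gives
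\[
\epsilon\,\varphi_y(w+1+i)+\epsilon'\varphi_y(\kappa(v))=
\begin{cases} i+1&\text{if }\kappa(v)=p(v),\\ i&\text{otherwise.}\end{cases}
\]

Give the center $c_{W,p}$ weight $\lambda_i$ on color $w+1+i$ for $0\le i\le|W|$, and weight zero on the other colors. If $\kappa$ and $p$ agree at exactly $j$ points of $W$, this center and its relays contribute
\[
\sum_{i=0}^{|W|}\lambda_i\,(i+1)^j\,i^{|W|-j}.
\]
Up to scaling its rows and reordering its columns, the matrix $\bigl((i+1)^ji^{|W|-j}\bigr)_{i,j}$ is the Vandermonde matrix of the distinct numbers $i/(i+1)$. So the contribution can be made any function of $j$. Call $p$ \emph{allowed} if it is the restriction of $\kappa_0\circ g$ for some $g\in K$. This property depends only on the orbit of $c_{W,p}$. For allowed $p$, make the contribution identically $1$. For other $p$, make it $0$ when $j=|W|$ and $1$ otherwise.

The product of all contributions is now the indicator that, for each window $W$, the coloring $\kappa$ agrees on $W$ with some $\kappa_0\circ g_W$. Each window is a union of orbits, and $\kappa_0$ is injective on each orbit. So $\kappa$ determines the action of $g_W$ on each orbit in $W$, and these actions fit together into one permutation $g$ of $V$. By (F2), $g\in K$. We have therefore obtained the indicator of $\{\kappa_0\circ g:g\in K\}$. Taking $\psi$ to be the indicator of the color $\kappa_0(s)$ selects the $g$ with $\chi(g)=1$.
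\end{proof}

We now turn to the frame of a circuit, with $t$ and the $x_i$ again indeterminates.

\begin{lemma}\label{lem:gap}
For the frame of $C$ and $h=h_H$, we have $h^\chi=\gap(C)\,t^M\,\Psi$. Here $M$ is a positive integer, and $\Psi$ is a real function on colorings which is nonzero at some admissible coloring.
\end{lemma}

\begin{proof}
Fix $\kappa$. For each node $v$, consider the matrix with rows indexed by $\{0\}\cup\Omega_v$ and columns by $R_v$, in corresponding orders. Its row $0$ consists of ones, and its row $\alpha$ has entries $\delta_\kappa(\alpha,r)$. Let $\Delta_v$ be its determinant. For $\alpha\in\Omega_v$, put
\[
y_\alpha=\delta_\kappa(a_v,\alpha)-\delta_\kappa(a'_v,\alpha).
\]

To compute $|K|\,h^\chi(\kappa)$, first fix $g=(d_e,\eta_e)_{e\in E}\in\prod_eK_e$ and sum over the factors $K_v$. The signed sum over $\Sym(R_v)$ is a determinant with one row of ones and with rows $\bigl(1+t\delta_\kappa(g\alpha,r)\bigr)_r$ for $\alpha\in\Omega_v$. Subtracting the row of ones from the others shows that it equals
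\[
t^{|\Omega_v|}\,\sgn(g|_{\Omega_v})\,\Delta_v .
\]
This vanishes unless $\kappa$ is injective on $\Omega_v$. When it is injective, the color of $a_v$ occurs at most once on $\Omega_v$, and so does the color of $a'_v$. The signed sum over $\Sym\{a_v,a_v'\}$ is then
\[
\prod_{\alpha\in S_v}\bigl(1+t\delta_\kappa(a_v,g\alpha)\bigr)-\prod_{\alpha\in S_v}\bigl(1+t\delta_\kappa(a'_v,g\alpha)\bigr)=t\sum_{\alpha\in S_v}y_{g\alpha}.
\]
The signs $\sgn(g|_{\Omega_v})$ cancel the permutation signs in the characters $\chi_e$. With $M=\sum_v(|\Omega_v|+1)$, we obtain for every $\kappa$
\begin{equation}\label{eq:nodes}
|K|\,h^\chi(\kappa)=t^M\Bigl(\prod_v\Delta_v\Bigr)\sum_{(\alpha_v)\in\prod_v S_v}\ \sum_{g\in\prod_e K_e}\ \prod_e\eta_e\prod_v y_{g\alpha_v}.
\end{equation}

The sum over each wire is governed by the following identity, for $\alpha,\alpha',\omega,\omega'\in I$ and the standard inner product:
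\begin{equation}\label{eq:wire}
\sum_{\substack{(d,\eta)\in D\times\{\pm1\}\\ d\alpha=\omega,\ \eta d\alpha'=\omega'}}\eta\;=\;2\,\langle\alpha,\alpha'\rangle\,\langle\omega,\omega'\rangle .
\end{equation}
Indeed, exactly two elements $d$ send $\alpha$ to $\omega$. If $\alpha'=\sigma\alpha$ with $\sigma=\pm1$, both send $\alpha'$ to $\sigma\omega$, and each contributes $\sigma\langle\omega,\omega'\rangle$. If $\alpha'$ is orthogonal to $\alpha$, they send $\alpha'$ to opposite vectors, and their contributions cancel.

For $\omega=(\omega_v)\in\prod_v\Omega_v$, let $\langle\omega\rangle$ be the product, over all wires $e$, of the inner product of the $e$-coordinates at the two ends of $e$. In \eqref{eq:nodes}, sort the elements $g$ by the values $\omega_v=g\alpha_v$, and apply \eqref{eq:wire} to each wire. This gives
\[
|K|\,h^\chi(\kappa)=t^M\,2^{|E|}\Bigl(\sum_{\alpha\in\prod_vS_v}\langle\alpha\rangle\Bigr)\Bigl(\prod_v\Delta_v\Bigr)\sum_{\omega\in\prod_v\Omega_v}\langle\omega\rangle\prod_vy_{\omega_v}.
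\]
By the definition of $S_v$ and \eqref{eq:network}, the sum over $\alpha$ is $\gap(C)$. This proves the formula, with
\[
\Psi(\kappa)=\frac{2^{|E|}}{|K|}\Bigl(\prod_v\Delta_v\Bigr)\sum_\omega\langle\omega\rangle\prod_vy_{\omega_v}.
\]

Now color each $\Omega_v$ injectively from $[64]$, and give $r_{v,\alpha}$ the color of $\alpha$. Give $a_v$ the color of $(\uu_0,\dots,\uu_0)\in\Omega_v$. Give $r_{v,0}$ and $a'_v$ the color $65$, and use colors $1,2$ on each $P_j$. This coloring is admissible. Every $\Delta_v$ equals $1$, and the sum over $\omega$ has a single nonzero term, equal to $1$. So $\Psi$ is nonzero at this coloring.
\end{proof}

\begin{lemma}\label{lem:noniso}
For the frame of any circuit, $G$ and $G'$ are not isomorphic.
\end{lemma}

\begin{proof}
We first show that $\chi(g)=1$ whenever $g\in K$ is an automorphism of $H$. Such a $g$ fixes $a_v$ and $r_{v,0}$, preserves $S_v$, and permutes the $r_{v,\alpha}$ as it permutes $\Omega_v$. So all permutation signs cancel, and $\chi(g)=\prod_e\eta_e$. At a node other than the output, each coordinate of $S_v$ takes exactly the values $\uu_0,\uu_1$, so $g$ preserves $\{\uu_0,\uu_1\}$ in that coordinate. Hence $\eta_e=1$ for every wire not at the output. On the remaining wire, at its NAND end, $\uu_1$ occurs three times and $\uu_0$ once. So $g$ acts trivially on that coordinate, and acts by the scalar $\eta_e$ at the output. It preserves $\{\uu_0,-\uu_1\}$ there, so again $\eta_e=1$.

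The graph $H[V_v]$ depends only on the type of $v$, and has $11$ or $131$ vertices. Color one such graph of each type injectively, using four disjoint palettes. This takes $284$ colors. Repeat these colorings at all nodes, and use colors $1,2$ on each $P_j$. The resulting coloring $\kappa_1$ is admissible. Call two colors \emph{compatible} if they appear at the ends of an edge of $H$ under $\kappa_1$. Let $h(\kappa)$ be $1$ if $\kappa$ gives compatible colors to the ends of every edge of $H$, and $0$ otherwise. Then $h(\kappa_1\circ g)=1$ exactly when $g$ is an automorphism of $H$. By the first paragraph, $h^\chi(\kappa_1)>0$.

For any graph, count the colorings from $[q]$ in which edges with both ends of degree at least $3$ receive compatible colors and all other edges are properly colored. This count is an isomorphism invariant. By Lemma~\ref{lem:shape}(3), its values on $G$ and $G'$ are the two sums in \eqref{eq:glue}, for the present $h$ and in the counting specialization. They differ by Lemmas~\ref{lem:squares} and~\ref{lem:detect}.
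\end{proof}

These lemmas combine to give the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c$ and $q$ with the following property. Given a circuit $C$ of size $m$ and an even integer $\ell\ge4$, one can construct, in time polynomial in $m$ and $\ell$, graphs $G$ and $G'$ such that:
\begin{enumerate}
\item both are connected and bipartite, with girth at least $\ell$, maximum degree at most $c$, and at most $cm\ell$ vertices, and each is a tree with at most $cm$ added edges;
\item they are not isomorphic, and $G'$ arises from $G$ by replacing two edges;
\item if $\gap(C)=0$, then $\XB_G=\XB_{G'}$;
\item if $\gap(C)\ne0$, then $G$ has more proper $q$-colorings than $G'$.
\end{enumerate}
In particular, $\X_G=\X_{G'}$ if and only if $\gap(C)=0$.
\end{theorem}

\begin{proof}
Use the frame of $C$, with $w=300$ and $q=602$. The orbits on the centers and relays of a window depend only on the group that $K$ induces on that window. Windows have bounded size, so the construction takes polynomial time. Since $H$ is a forest, (1) and (2) follow from Lemmas~\ref{lem:shape} and~\ref{lem:noniso}.

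By \eqref{eq:glue} and Lemma~\ref{lem:squares}, with $h=h_H$,
\[
\XB_G-\XB_{G'}=2\sum_\beta x^\beta\,Y_{h^\chi}(\beta)^2 .
\]
If $\gap(C)=0$, then $h^\chi=0$ by Lemma~\ref{lem:gap}, which proves (3). Otherwise Lemmas~\ref{lem:gap} and~\ref{lem:detect} show that the right side is positive in the counting specialization, which proves (4).
\end{proof}

\begin{corollary}\label{cor:complete}
Deciding whether two graphs have the same CSF is $\CP$-complete. For each fixed $\varepsilon>0$, it remains so for pairs of connected bipartite $n$-vertex graphs which differ in two edges, have maximum degree at most $c$ and girth at least $n^{1-\varepsilon}$, and are trees with at most $n^\varepsilon$ added edges.
\end{corollary}

\begin{proof}
For hardness, apply Theorem~\ref{thm:main} with an even $\ell\ge\max\{4,(cm)^{1/\varepsilon}\}$ that is polynomial in $m$. Then $cm\le\ell^\varepsilon$ and $\ell\le n\le\ell^{1+\varepsilon}$, which gives the stated bounds.

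For membership, graphs of different orders have different CSFs, so let $G$ and $G'$ have $n$ vertices. Let $N_\mu$ and $N'_\mu$ count their proper colorings from $[n]$ in which each color $i$ is used $\mu_i$ times. The CSFs agree if and only if $\sum_\mu(N_\mu-N'_\mu)^2=0$, that is,
\[
\sum_\mu N_\mu^2+\sum_\mu (N'_\mu)^2=2\sum_\mu N_\mu N'_\mu .
\]
Each sum counts pairs of proper colorings with equal color multiplicities, so both sides are $\#\mathsf P$ functions.
\end{proof}

\begin{corollary}\label{cor:modular}
Suppose there is a polynomial $p$ with the following property: for each pair as in Corollary~\ref{cor:complete} with $\X_G=\X_{G'}$, the formal difference $G-G'$ is a rational linear combination of at most $p(n)$ modular relations, once isomorphic graphs are identified. Then $\CP\subseteq\mathsf{NP}$, and hence $\mathsf{NP}=\mathsf{coNP}$.
\end{corollary}

\begin{proof}
Only relations among $n$-vertex graphs are needed. A certificate lists these relations and the isomorphisms used, and Gaussian elimination checks that $G-G'$ lies in their span. This places a $\CP$-complete problem in $\mathsf{NP}$. The last assertion follows from $\mathsf{coNP}\subseteq\CP$.
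\end{proof}

Finally, the cycle frame separates the CSF from the Tutte polynomial.

\begin{theorem}\label{thm:tutte}
For every $N$ and $\ell$, there are $N$ connected bipartite graphs of girth at least $\ell$ with the same CSF and pairwise different Tutte polynomials.
\end{theorem}

\begin{proof}
We may assume that $\ell\ge4$ is even. Use the cycle frame, with $h=h_H$. By Lemma~\ref{lem:shape}, $G$ and $G'$ are connected and bipartite with girth at least $\ell$. For a coloring $\kappa$, let $\delta_i^{S'}$ be the indicator that the ends of $e_i$ in the copy $V_{S'}$ have the same color. Then
\[
|K|\,h^\chi(\kappa)=\det\Bigl(\prod_{i\in S\cup\{\ell\}}(1+t\delta_i^{S'})\Bigr)_{S,S'}
=t^M\prod_{S'}\bigl(1+t\delta_\ell^{S'}\bigr)\cdot\det\Bigl(\prod_{i\in S}\delta_i^{S'}\Bigr)_{S,S'},
\]
where $M=\sum_S|S|$. For the second equality, take the factor $1+t\delta_\ell^{S'}$ out of each column, expand the remaining products over the subsets of $S$, and apply unitriangular row operations.

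If the last determinant is nonzero, then so is its row $S=[\ell-1]$. Some copy $V_{S'}$ is then monochromatic, so $\delta_\ell^{S'}=1$. Therefore $h^\chi=(1+t)\tilde h$ for a function $\tilde h$ with values in $\mathbb R[t]$, and $\tilde h^\chi=\tilde h$. Lemma~\ref{lem:squares} gives
\begin{equation}\label{eq:vanish}
Y_h(\beta)-Y_h(\beta\circ\tau)=2(1+t)Y_{\tilde h}(\beta),
\qquad
\XB_G-\XB_{G'}=2(1+t)^2\sum_\beta x^\beta\,Y_{\tilde h}(\beta)^2 .
\end{equation}

Let $\kappa_0$ give a separate color to $s$, to $s'$, and to each component of each graph $(V_{S'},\{e_i:i\in S'\})$. This needs at most $w$ colors, so $\kappa_0$ can be taken admissible. For $i<\ell$ we have $\delta_i^{S'}=1$ exactly when $i\in S'$, and $\delta_\ell^{S'}=1$ only for $S'=[\ell-1]$. The last determinant above is then unitriangular, so $\tilde h(\kappa_0)=t^M/|K|$. By Lemma~\ref{lem:detect}, the sum in \eqref{eq:vanish} is positive in the counting specialization. Thus the polynomials \eqref{eq:potts} in $t$ differ for $G$ and $G'$, and $T_G\ne T_{G'}$.

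Fix a probe $o$. At $t=-1$, the first identity in \eqref{eq:vanish} shows that the two sums in \eqref{eq:glue} agree term by term. So $G$ and $G'$ have the same generating function for proper colorings with any prescribed color at $o$. For $1\le j\le N$, take $j$ copies of $G$ and $N-j$ copies of $G'$, and identify all the copies of $o$. The resulting graphs are connected and bipartite, have girth at least $\ell$, and share one CSF. Their Tutte polynomials are $T_G^{\,j}\,T_{G'}^{\,N-j}$. These are pairwise different, because $T_G$ and $T_{G'}$ take different positive values at some point.
\end{proof}

\end{document}
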